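# Mean curvature flow of graphs in almost Fuchsian manifolds: singularities, convergence from any height, and CMC foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Wang asserted that every graph in an almost Fuchsian manifold flows smoothly by mean curvature to the minimal surface. We show that this fails in every almost Fuchsian manifold, and we prove a replacement. Suppose the minimal surface has principal curvatures in $[-1/6,1/6]$. Then every $2/5$-Lipschitz graph, of any height, flows smoothly and converges exponentially, also with any constant forcing term in $(-2,2)$. These manifolds satisfy Thurston's CMC foliation conjecture. The best previous result required the second fundamental form to have $C^1$-norm at most $7\cdot10^{-6}$.

## 1. Introduction

Let $M$ be a quasi-Fuchsian manifold. Let $S\subset M$ be a closed embedded oriented surface of genus at least two whose inclusion is a homotopy equivalence. Write $g$ for its metric, $n$ for its unit normal and $k=\nabla n$ for its shape operator. We always assume that the eigenvalues $k_1,k_2$ of $k$ lie in $[-\lambda,\lambda]$, with $\lambda<1$. If such an $S$ can be chosen minimal, $M$ is *almost Fuchsian*.

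The map $(x,r)\mapsto\exp_x(rn)$ identifies $M$ with $S\times\mathbb R$ [U, Ep], and the metric is
$$dr^2+g\big((\cosh r+k\sinh r)\,\cdot\,,(\cosh r+k\sinh r)\,\cdot\,\big).\tag{1}$$
For a graph $r=u(x)$, let $\nu$ be the upward unit normal, and put $A=\nabla\nu$, $H=\operatorname{tr}A$ and $\Theta=\langle\nu,\partial_r\rangle$. The norm $|\nabla u|$ is taken with respect to $g$. We study the flow
$$\partial_tX=(c-H)\nu\tag{2}$$
with $c$ constant. The case $c=0$ is mean curvature flow.

### Previous work

Huang and Wang [HW, Theorem 1.1] state that, for $c=0$ and $M$ almost Fuchsian, the flow of every graph exists for all time, remains a graph, and converges to the minimal surface. Lam and Lin [LL, Theorem 1.1] recently stated the analogous result for every graph in a Fuchsian manifold and every $|c|<2$. Theorem A below disproves both statements. Graphs that become singular were known in other warped products [Z, Appendix A].

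The best established results that I know are the following.

* Huang, Lin and Zhang [HLZ1] prove long-time existence and convergence when $S$ is totally geodesic, $c=0$ and $\min\Theta\ge\tanh(\max|u_0|)$. See [HZZ] for other warped products.
* The same authors [HLZ2] treat minimal $S$ with $\|k\|_{C^1}\le\epsilon$, where $\epsilon\le7\cdot10^{-6}$ is not explicit. The initial surface must be nearly equidistant from $S$ and lie in a bounded range of heights. The constant $c$ must stay away from $\pm2$, and they ask what happens for $c$ near $2$.
* Thurston conjectured that every almost Fuchsian manifold is monotonically foliated by closed surfaces of constant mean curvature (CMC). This is known in a non-explicit neighbourhood of the Fuchsian locus, by Choudhury, Mazzoli and Seppi [CMS], and under the above $C^1$ hypothesis [HLZ2].
* Nguyen, Schlenker and Seppi [NSS] show that $M$ is almost Fuchsian if $\lambda$ is below a non-explicit universal constant. They ask whether some geometric flow then converges to the minimal surface.

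### New results

**Theorem A.** For every $M$ and $S$ as above, every $c\in\mathbb R$ and every $\delta>0$, there is a smooth $u_0$ with $|u_0|\le\delta$ whose graph develops a singularity under (2) before time $\delta$.

So a restriction on the slope is necessary. The next theorem needs no restriction on the height, on $\nabla k$, or on $c\in(-2,2)$.

**Theorem B.** Let $u_0\in C^\infty(S)$, and assume one of the following:

1. $S$ is minimal, $\lambda\le1/6$, and $|\nabla u_0|\le2/5$;
2. $S$ is not necessarily minimal, $\lambda\le1/15$, and $|\nabla u_0|\le7/10$;
3. $S$ is totally geodesic, and $|\nabla u_0|\,|\tanh u_0|<1$.

Then for every $c\in(-2,2)$ the flow (2) of the graph of $u_0$ exists for all time and remains a graph. It converges exponentially, in every $C^m$, to the unique graph of constant mean curvature $c$.

The condition in case 3 is equivalent to the pointwise inequality $\Theta>|\tanh u_0|$, which is weaker than the condition of [HLZ1]. Case 2 with $u_0=0$ and $c=0$ answers the question of [NSS], using mean curvature flow.

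**Theorem C.** Suppose that $S$ is minimal and $\lambda\le1/6$, or that $\lambda\le1/15$. Then $M$ is smoothly and monotonically foliated by graphs $\Sigma_c$ of constant mean curvature $c\in(-2,2)$. Every leaf satisfies $|A|^2<2$. In particular, $M$ is almost Fuchsian. Every closed connected embedded CMC surface separating the ends of $M$ is a leaf.

For large forcing no smallness is needed. This addresses the question of [HLZ2] in every almost Fuchsian manifold.

**Theorem D.** Let $S$ be minimal, with any $\lambda<1$. Let $2\lambda<c<2$ and $R>\operatorname{artanh}\lambda$. Then the flow (2) of $\{r=R\}$ exists for all time and remains a graph. If $R\ge\operatorname{artanh}\lambda+\operatorname{artanh}(c/2)$, it converges smoothly to a graph of constant mean curvature $c$.

I do not claim that the constants are optimal. For $1/6<\lambda<1$, this paper settles neither Thurston's conjecture nor the smoothness of the unforced flow of equidistant surfaces.

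### Method

Earlier work estimates $\Theta$, whose evolution involves $\nabla k$. We instead use a function $\Psi$ of the two ideal endpoints of the normal geodesic. Its evolution involves neither $\nabla k$ nor $c$.

The construction uses Epstein's hyperbolic Gauss maps and horospherical support functions [Ep]. It is motivated by the principle that Gauss maps satisfy harmonic map equations [RV, W]. Theorem A is a neckpinch argument with barriers, in the spirit of [Ec]. Theorem D uses parabolic Aleksandrov reflection, following Chow and Gulliver [CG].

## 2. Standard facts about graphs

Put
$$K=\frac{1+\lambda}{1-\lambda},\qquad r_0=\operatorname{artanh}\lambda .$$
In the three cases of Theorem B we take $\lambda=1/6,\ 1/15,\ 0$, so that $K=7/5,\ 8/7,\ 1$.

Up to reparametrisation, (2) is the quasilinear parabolic equation
$$u_t=(c-H)/\Theta\tag{3}$$
on $S$. Bounds on $|u|$ and $1/\Theta$ make (3) uniformly parabolic. Hölder gradient estimates and Schauder estimates then bound all derivatives of $u$, uniformly in time, and the solution continues [Li]. The same estimates hold for stationary solutions [GT].

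If two graphs touch, the upper one has mean curvature at most that of the lower one at the contact point. The level surface at height $r$ has principal curvatures $\tanh(r+\operatorname{artanh}k_i)$. Its mean curvature therefore lies between $2\tanh(r-r_0)$ and $2\tanh(r+r_0)$.

For $|c|<2$, comparison with level surfaces shows that every solution of (3) is uniformly bounded. It also shows that a graph of constant mean curvature $c$ satisfies
$$|u-\operatorname{artanh}(c/2)|\le r_0.\tag{4}$$

## 3. The function $\Psi$

We use the hyperboloid model $\mathbb H^3\subset\mathbb R^{3,1}$. Let $\tilde S$ be the lift of $S$. For $Y\in\tilde S$ put $n_\pm(Y)=Y\pm n(Y)$. These are future null vectors, with $\langle n_+,n_-\rangle=-2$ and $dn_\pm=I\pm k$.

Fix a future null vector $N$. At each $Y\in\tilde S$, decompose it as
$$N=a\,n_++b\,n_-+v,\qquad v\in T_Y\tilde S,\quad a,b\ge0,\quad |v|^2=4ab.\tag{5}$$
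The functions $f=-\langle Y,N\rangle=a+b$ and $p=\langle n,N\rangle=a-b$ on $\tilde S$ satisfy
$$\nabla f=-v,\qquad\nabla p=kv,\qquad\nabla^2f=fI+pk\ge(1-\lambda)fI.\tag{6}$$
Thus $f$ is strictly convex and has at most one critical point. A point $Y$ is critical exactly when $N$ is a multiple of $n_+(Y)$ or $n_-(Y)$.

Since $I\pm k$ is invertible, the maps $(t,Y)\mapsto t\,n_\pm(Y)$, $t>0$, are therefore diffeomorphisms onto disjoint open subsets $\mathcal C_\pm$ of the light cone. Define a smooth function $\Phi$ on $\mathcal C_+\cup\mathcal C_-$ by
$$\Phi(t\,n_\pm(Y))=t.$$
Equivalently, $\Phi(N)=\min f$.

**Lemma 1.** Decompose $N$ as in (5) at any point of $\tilde S$. If $a>Kb$, then $N\in\mathcal C_+$. If $N\in\mathcal C_+$, then
$$a-Kb\le\Phi(N)\le a-b/K.$$
The same holds for $\mathcal C_-$, with $a$ and $b$ exchanged.

*Proof.* Follow the flow $Y'=-\nabla f=v$. It exists for all positive times, because $|v|\le f$ and $f$ decreases. By (6), $f'=-|v|^2$ and $|p'|\le\lambda|v|^2$. Hence
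$$p-\lambda f=(1-\lambda)(a-Kb)\ \text{ is nondecreasing},$$
$$p+\lambda f=(1+\lambda)(a-b/K)\ \text{ is nonincreasing}.$$

If $a>Kb$ initially, or if $N\in\mathcal C_+$, then $f$ has a positive lower bound along the flow line. By (6), $|\nabla f|$ then decays exponentially. So the line converges to a critical point, where $ab=0$.

If $a>Kb$ initially, the same holds at the limit. Thus $b=0$ there, and $N\in\mathcal C_+$. If $N\in\mathcal C_+$, then $(a,b)=(\Phi(N),0)$ at the limit, and monotonicity gives both inequalities. Reversing $n$ gives the statement for $\mathcal C_-$. ∎

Call a unit tangent vector $(X,\nu)$ of $\mathbb H^3$ *admissible* if $N_\pm:=X\pm\nu\in\mathcal C_\pm$. In that case put
$$\Phi_\pm=\Phi(N_\pm),\qquad\Psi=\Phi_+\Phi_-,\qquad s=1-\Psi.$$
These functions descend to an open subset of the unit tangent bundle of $M$. A graph is admissible if all its upward normals are.

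**Lemma 2.** Let $X$ have height $r$, and let $\alpha$ be the angle between $\nu$ and $\partial_r$.

(a) If $\alpha<\pi/2$ and $K\sin^2\alpha\cosh^2r<1$, then $(X,\nu)$ is admissible and $s\le K\sin^2\alpha\cosh^2r$.

(b) If $(X,\nu)$ is admissible, then $\cos\alpha\ge(1+\lambda)\sqrt\Psi-\lambda$. In particular, $0\le s<1$.

(c) For $\delta>0$, the set of admissible vectors with $\Psi\ge\delta$ is closed in the unit tangent bundle.

*Proof.* At the foot point of $X$ on $\tilde S$,
$$X=\tfrac12(e^rn_++e^{-r}n_-),\qquad\partial_r=\tfrac12(e^rn_+-e^{-r}n_-).$$
Put $C=\cos^2(\alpha/2)$ and $D=\sin^2(\alpha/2)$. The coefficients $(a,b)$ are $(Ce^r,De^{-r})$ for $N_+$ and $(De^r,Ce^{-r})$ for $N_-$.

(a) Since $C+D=1$ and $4CD=\sin^2\alpha$,
$$(Ce^r-KDe^{-r})(Ce^{-r}-KDe^r)=C^2+K^2D^2-2KCD\cosh2r\ge1-K\sin^2\alpha\cosh^2r.$$
The right side is positive for all angles in $[0,\alpha]$, and both factors are positive at angle $0$. So both are positive at $\alpha$, and Lemma 1 applies.

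(b) Lemma 1 gives
$$0<\Phi_\pm\le Ce^{\pm r}-De^{\mp r}/K.$$
It follows that $C>D/K$ and
$$\sqrt\Psi\le C-D/K=\frac{\cos\alpha+\lambda}{1+\lambda}.$$

(c) Take a convergent sequence with $\Psi\ge\delta$. Since $\Phi_\pm\le e^{\pm r}$, both $\Phi_+$ and $\Phi_-$ are bounded above and away from zero. By (6), the corresponding functions $f$ are uniformly strictly convex. They are positive, and uniformly bounded at a fixed point of $\tilde S$. Their minimum points therefore stay in a compact set, and the limit is admissible. ∎

For a graph, (1) gives $\tan\alpha\le|\nabla u|/((1-\lambda)\cosh u)$. By Lemma 2(a), the graph is admissible, with
$$s\le\frac{K|\nabla u|^2}{(1-\lambda)^2},\tag{7}$$
whenever the right side is less than $1$.

If $\lambda=0$, then $\tan\alpha=|\nabla u|/\cosh u$. In that case the hypothesis of Lemma 2(a) is exactly $|\nabla u|\,|\tanh u|<1$.

## 4. The gradient estimate

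Consider an admissible solution $S_t$ of (2), lifted to $\mathbb H^3$, and put $\Box=\partial_t-\Delta$. At a point $X\in S_t$, choose an orthonormal principal frame $e_1,e_2$, with principal curvatures $\kappa_1,\kappa_2$.

Write $N_\pm=\Phi_\pm n_\pm(Y_\pm)$, and let $y_\pm$ be the orthogonal projection of $Y_\pm$ to $T_XS_t$. Both $T_XS_t$ and $T_{Y_\pm}\tilde S$ are complements of the null line $\mathbb RN_\pm$ in $N_\pm^\perp$. Projection along this line identifies them isometrically.

Using this identification, define symmetric operators on $T_XS_t$ by
$$B^\pm=(I\mp k)(I\pm k)^{-1}\big|_{Y_\pm},\qquad P^\pm=B^\pm+2y_\pm\otimes y_\pm-|y_\pm|^2I.$$
The eigenvalues of $B^\pm$ lie in $[1/K,K]$. The operator $P^\pm-B^\pm$ is trace-free, with eigenvalues of absolute value $|y_\pm|^2$.

**Proposition 3.** We have $|y_\pm|^2\le Ks$, and
$$\Box\log\Psi=E:=\sum_{i=1}^2\left[\frac{P^+_{ii}(1+\kappa_i)^2}{2\Phi_+^2}+\frac{P^-_{ii}(1-\kappa_i)^2}{2\Phi_-^2}-(1-\kappa_i^2)\right].\tag{8}$$

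*Proof.* As functions with values in $\mathbb R^{3,1}$,
$$\Delta X=2X-H\nu,\qquad\Delta\nu=\nabla H+HX-|A|^2\nu,\qquad\partial_t\nu=\nabla H+(c-H)X.$$
Therefore
$$\nabla_iN_\pm=(1\pm\kappa_i)e_i,\qquad\Box N_\pm=(|A|^2\pm c)N_\pm-|I\pm A|^2X.$$

We treat the plus sign and omit it from the notation. Put $\omega=-\langle Y,X\rangle$. Since $\Phi=-\langle Y,N\rangle$, we have $Y=\omega X+(\omega-\Phi)\nu+y$. The equation $\langle Y,Y\rangle=-1$ gives
$$\omega=\frac{1+|y|^2+\Phi^2}{2\Phi}.$$

Since $\langle dY,N\rangle=0$, we have $d\Phi=-\langle Y,dN\rangle$, in both space and time. Hence
$$\nabla_i\Phi=-(1+\kappa_i)y_i,\qquad\Box\Phi=-\langle Y,\Box N\rangle+\sum_i\langle\nabla_iY,\nabla_iN\rangle.$$
Differentiating $N=\Phi\,n_+(Y)$ gives
$$(1+\kappa_i)e_i\equiv\Phi(I+k)\nabla_iY\pmod N.$$
As $(I+k)^{-1}=(I+B)/2$, we obtain
$$\Box\Phi=(|A|^2+c)\Phi-|I+A|^2\omega+\sum_i\frac{(1+\kappa_i)^2(1+B_{ii})}{2\Phi}.$$

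Now use $\Box\log\Phi=\Box\Phi/\Phi+|\nabla\Phi|^2/\Phi^2$. Together with the same computation for the minus sign, this yields
$$\Box\log\Phi_\pm=|A|^2\pm c-\tfrac12|I\pm A|^2+\sum_i\frac{P^\pm_{ii}(1\pm\kappa_i)^2}{2\Phi_\pm^2}.$$
The sum of these two equations is (8).

Finally, decompose $N_-$ as in (5) at $Y_+$. Then
$$b=-\tfrac12\langle N_-,n_+\rangle=\frac1{\Phi_+},\qquad a+b=2\omega-\Phi_+=\frac{1+|y_+|^2}{\Phi_+}.$$
Lemma 1 gives $\Phi_-\le b-a/K$, that is, $\Psi\le1-|y_+|^2/K$. The bound for $y_-$ is symmetric. ∎

Call a number $s\in(0,1)$ *good* if
$$K^{-2}-K^2s^2>(1-s)^2,\tag{9}$$
or if $S$ is minimal and
$$2(1+s)(1-K^2s)>(K+K^{-1})(1-s)^2.\tag{10}$$

**Lemma 4.** At any point where $s$ is good, $E>0$.

*Proof.* Either condition implies $K^2s<1$, so $P^\pm\ge(K^{-1}-Ks)I>0$. We first show that
$$\operatorname{tr}P^\mp>\Psi^2\operatorname{tr}\big((P^\pm)^{-1}\big).\tag{11}$$

In general, $\operatorname{tr}P^\mp\ge2/K$. Also $B^\pm\ge K^{-1}I$ gives
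$$\operatorname{tr}\big((P^\pm)^{-1}\big)\le\frac{2/K}{K^{-2}-K^2s^2}.$$
So (9) implies (11).

If $S$ is minimal, each $B^\pm$ has eigenvalues $\beta,1/\beta$ for some $\beta\in[1,K]$. Hence $2\le\operatorname{tr}P^\pm\le K+K^{-1}$, and
$$\det P^\pm\ge(\beta+Ks)(\beta^{-1}-Ks)\ge(1+s)(1-K^2s).$$
So (10) also implies (11).

Put $p_i=P^+_{ii}/\Psi$, $q_i=P^-_{ii}/\Psi$ and $\tau=\Phi_+/\Phi_-$. Since $P^\pm_{11}P^\pm_{22}\ge\det P^\pm$, (11) gives
$$p_1p_2(q_1+q_2)>p_1+p_2,\qquad q_1q_2(p_1+p_2)>q_1+q_2.\tag{12}$$
Multiplying these gives $p_1p_2q_1q_2>1$, and hence $p_1q_1+p_2q_2>2$.

Minimising each summand of (8) over $\kappa_i\in\mathbb R$ gives
$$E\ge2\sum_i\frac{p_iq_i-1}{p_i/\tau+q_i\tau+2}.$$
Over the common denominator, the numerator of this sum is
$$\tau^{-1}\big[p_1p_2(q_1+q_2)-p_1-p_2\big]+\tau\big[q_1q_2(p_1+p_2)-q_1-q_2\big]+2\big[p_1q_1+p_2q_2-2\big].$$
All three brackets are positive. ∎

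**Proposition 5.** Let $s_*$ be good, with $(1+\lambda)\sqrt{1-s_*}>\lambda$, and let $|c|<2$. Suppose the initial graph is admissible with $s<s_*$. Then (3) has a solution for all time. It satisfies $s<s_*$ and is uniformly bounded in every $C^m$.

*Proof.* Suppose there is a first time at which the graph fails to be admissible with $s<s_*$. By Lemma 2(c), it is still admissible at that time, and $\max s=s_*$. At a maximum point of $s$ we have $\Box\log\Psi\le0$. This contradicts Lemma 4.

Thus $s<s_*$ throughout, and Lemma 2(b) gives a uniform positive lower bound for $\Theta$. Section 2 now applies. ∎

We check the hypotheses in the three cases of Theorem B.

1. For $K=7/5$, condition (10) reads $528s^2-202s+10<0$. It holds on $[0.06,\,0.323]$. By (7), initially $s\le0.32256$. Take $s_*=0.323$.
2. For $K=8/7$, condition (9) holds on $[1/7,\,0.65]$. By (7), initially $s\le9/14$. Take $s_*=0.65$.
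3. For $K=1$, every $s\in(0,1)$ is good, and the initial graph is admissible. Take any $s_*\in(\max s,1)$.

In each case $(1+\lambda)\sqrt{1-s_*}>\lambda$. This proves long-time graphical existence in Theorem B.

## 5. The CMC foliation and convergence

In cases 1 and 2, put $s_0=0.06$ and $s_0=1/7$ respectively. Both values are good.

**Proposition 6.** In cases 1 and 2, consider an admissible graph of constant mean curvature $2h\in(-2,2)$ with $s\le s_0$. Then $s<s_0$ and $|A|^2<2$.

*Proof.* The graph is a stationary solution of (2), so $-\Delta\log\Psi=E$. At a maximum of $s$ we have $E\le0$. Lemma 4 therefore gives $s<s_0$.

Write the principal curvatures as $h\pm\mu$ with $\mu\ge0$, and put $\rho=\mu/\sqrt{1-h^2}$. Then
$$|A|^2-2=-2(1-h^2)(1-\rho^2).$$
Since $\Psi\le1$, it suffices to prove $\rho\Psi^{-3}<1$. Suppose instead that the maximum of $\rho\Psi^{-3}$ is at least $1$, and work at a maximum point.

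The Hopf differential is holomorphic. So where $\rho>0$, $\Delta\log\rho$ is twice the Gauss curvature:
$$\Delta\log\rho=-2(1-h^2)(1+\rho^2).$$
At the maximum point it follows that
$$3E\le2(1-h^2)(1+\rho^2).\tag{13}$$

Put $x_\pm=\mu/(1\pm h)$, so that $x_+x_-=\rho^2$. We claim that
$$\tfrac12\sum_iP^\pm_{ii}(1\pm\kappa_i)^2\ge\gamma(1\pm h)^2(1-2\eta x_\pm+x_\pm^2),\tag{14}$$
where $(\gamma,\eta)=(1,3/7)$ in case 1 and $(\gamma,\eta)=(7/8,3/16)$ in case 2. In case 1 this follows from $\operatorname{tr}P^\pm\ge2$ and
$$|P^\pm_{11}-P^\pm_{22}|\le K-K^{-1}+2Ks_0<6/7.$$
In case 2 it follows from $B^\pm\ge K^{-1}I$ and $K|y_\pm|^2\le K^2s_0=64/343<3/16$.

Let $\Pi=(1-2\eta x_++x_+^2)(1-2\eta x_-+x_-^2)$. By (8), (14) and the arithmetic–geometric mean inequality,
$$E\ge2(1-h^2)\big(\gamma\Psi^{-1}\sqrt\Pi-1+\rho^2\big).$$
Together with (13), this gives
$$3\gamma\Psi^{-1}\sqrt\Pi+2\rho^2\le4.$$
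In particular $\rho\le\sqrt2$. Also $\rho\ge\Psi^3>1/2$. Hence $x_++x_-\ge2\rho\ge\eta(1+\rho^2)$. The identity
$$\Pi=\big(x_++x_--\eta(1+\rho^2)\big)^2+(1-\eta^2)(1-\rho^2)^2$$
now gives $\Pi\ge(1-2\eta\rho+\rho^2)^2$. Therefore
$$3\gamma\Psi^{-1}(1-2\eta\rho+\rho^2)+2\rho^2\le4.\tag{15}$$

The left side increases with $\rho$ for $\rho\ge1/2$. There are three possibilities.

* In case 1, $\gamma/\Psi\ge1$ and $\rho\ge0.94^3>4/5$. The left side exceeds $4.14$.
* In case 2 with $\Psi\ge7/8$, we have $\gamma/\Psi\ge7/8$ and $\rho\ge(7/8)^3>2/3$. The left side exceeds $4.02$.
* In case 2 with $\Psi\le7/8$, we have $\gamma/\Psi\ge1$ and $\rho\ge(6/7)^3>3/5$. The left side exceeds $4.12$.

Each possibility contradicts (15). ∎

**Proof of Theorem C.** Let $\mathcal M\subset(-2,2)\times C^{2,1/2}(S)$ be the set of pairs $(c,u)$ such that the graph of $u$ is admissible, has $s\le s_0$, and has constant mean curvature $c$.

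*The set $\mathcal M$ is nonempty.* Apply Proposition 5 with $u_0=0$, $c=0$ and $s_*=s_0$. The first variation of area gives
$$\int_0^\infty\!\!\int_{S_t}H^2\le\operatorname{Area}(S).$$
So along some sequence of times the flow converges smoothly to a minimal graph. By Lemma 2(c), this graph is admissible with $s\le s_0$.

*The projection $\mathcal M\to(-2,2)$ is proper.* This follows from (4), Lemma 2(b),(c) and the elliptic estimates.

*It is a local homeomorphism.* The linearisation of $H$ under normal variations is $J=-\Delta+2-|A|^2$. By Proposition 6 its potential is positive, so $J$ is invertible and the implicit function theorem applies. The nearby solutions belong to $\mathcal M$, because $s<s_0$ is an open condition.

Thus the projection is a covering of an interval, and it has a smooth section $c\mapsto u_c$. Differentiating $H=c$ gives $J(\Theta\,\partial_cu_c)=1$. By the maximum principle, $\partial_cu_c>0$. By (4), $u_c\to\pm\infty$ uniformly as $c\to\pm2$. Hence the graphs $\Sigma_c$ of $u_c$ foliate $M$. The leaf $\Sigma_0$ is minimal with $|A|^2<2$, so $M$ is almost Fuchsian.

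Let $\mathfrak h:M\to(-2,2)$ be the smooth submersion equal to $c$ on $\Sigma_c$. Consider a closed connected embedded surface separating the ends, with constant mean curvature $c$ for the normal pointing to the upper side. Comparing it with the leaves at the extrema of $\mathfrak h$ on it gives $\max\mathfrak h\le c\le\min\mathfrak h$. So the surface is $\Sigma_c$. ∎

**End of the proof of Theorem B.** Theorem C applies in all three cases. The flow stays in a compact set, on which $|\nabla\mathfrak h|\ge\delta>0$.

At a maximum point of $\mathfrak h$ on $S_t$, the surface touches a leaf from below, so $H\ge\mathfrak h$. At that point,
$$\partial_t(\mathfrak h\circ X)=(c-H)|\nabla\mathfrak h|\le(c-\mathfrak h)|\nabla\mathfrak h|.$$
The reverse inequality holds at a minimum point. Hence $\max_{S_t}|\mathfrak h-c|\le Ce^{-\delta t}$, and $u\to u_c$ exponentially in $C^0$. Interpolation with the uniform higher derivative bounds gives exponential convergence in every $C^m$. ∎

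## 6. Graphs that become singular

We prove Theorem A. The initial graph is a thin spike. Since normal geodesics diverge, the spike is wider near its top than near its base, and it pinches.

**The initial graph.** As $\chi(S)\ne0$, the surface $S$ has an umbilic point $x_0$, where $k=k_0I$. Reversing $n$ and the sign of $c$ if necessary, assume $k_0\ge0$. Then $w(r)=\cosh r+k_0\sinh r$ is strictly increasing for $r\ge0$.

For $j=1,2$ put $r_j=j\delta/3$, $w_j=w(r_j)$ and $o_j=(x_0,r_j)$. Fix $T$ with
$$w_1^2<2T<w_2^2.$$
For small $\varepsilon>0$, choose a smooth $u_0:S\to[0,\delta]$ that equals $\delta$ on the disc of radius $\varepsilon$ about $x_0$ and vanishes outside the disc of radius $\varepsilon+\varepsilon^2$.

Suppose that its flow exists, as a smooth family of immersions, on $[0,\varepsilon^2T]$. We derive a contradiction for all small $\varepsilon$.

**A barrier principle.** Take normal coordinates at any point of $M$, and rescale space by $\varepsilon^{-1}$ and time by $\varepsilon^{-2}$. The rescaled metrics do not depend on the centre. They converge smoothly on compact sets to the Euclidean metric, and the forcing becomes $\varepsilon c$.

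Call a smooth function $F$ on $\mathbb R^3\times[0,T]$ a *barrier* if $\{F\ge0\}$ is compact and
$$F_t-\operatorname{tr}_VD^2F<0\tag{16}$$
at every zero of $F$, for every 2-plane $V\subset\ker DF$.

For small $\varepsilon$, a rescaled flow that starts outside $\{F\ge0\}$ stays outside it. Indeed, at a first contact point the tangent plane $V$ lies in $\ker DF$, and
$$0\le\Box F=F_t-\operatorname{tr}_V\operatorname{Hess}F+\varepsilon c\,DF(\nu).$$
If such contacts occurred for a sequence $\varepsilon\to0$, a subsequential limit would contradict (16).

Write points of $\mathbb R^3$ as $\xi=(\xi',z)\in\mathbb R^2\times\mathbb R$. At $o_j$, take the $z$-axis along $\partial_r$. By (1), the part of the rescaled initial graph in any fixed ball about $o_j$ lies within $o(1)$ of the cylinder $|\xi'|=w_j$. For a plane $V$ with unit normal $\nu$, we have
$$\operatorname{tr}_VD^2|\xi'|^2=2(1+\nu_z^2).$$

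**Step 1: distant points are not reached.** The function $6T-5t-|\xi|^2$ is a barrier. Thus no point at distance greater than $\varepsilon\sqrt{6T}$ from the initial graph is reached by time $\varepsilon^2T$.

In particular, there is $R$ independent of $\varepsilon$ such that the flow can meet $\{r=r_1\}$ only within distance $R\varepsilon$ of $o_1$.

**Step 2: the neck disappears.** Choose $\beta<2$ and $a$ with $w_1^2<a<\beta T$. In coordinates centred at $o_1$, put
$$F=|\xi'|^2+\beta t-a-\eta e^t|\xi|^4,\qquad\eta>0.$$
For every plane $V$,
$$F_t-\operatorname{tr}_VD^2F\le\beta-2+\eta e^t(16|\xi|^2-|\xi|^4)\le\beta-2+64\eta e^T.$$
Fix $\eta$ so small that the right side is negative and $F(\cdot,T)>0$ on $\{|\xi|\le R\}$.

Since $a>w_1^2$, the initial graph misses $\{F\ge0\}$ for small $\varepsilon$. Together with Step 1, this shows that the surface at time $\varepsilon^2T$ is disjoint from $\{r=r_1\}$.

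**Step 3: the point $o_2$ is not reached.** Choose $\beta'>2$ and $b_0$ with $\beta'T<b_0<w_2^2$, and put $b(t)=b_0-\beta't$. In coordinates centred at $o_2$, put
$$F=1-\frac{|\xi'|^2}{b}-\zeta,\qquad\zeta=\frac{z^2}{Lb^2},$$
where the constant $L$ satisfies $Lb(T)>\max\{1,\,2/(\beta'-2)\}$.

On $\{F=0\}$ we have $F_t=-\beta'(1+\zeta)/b$ and $|DF|^2\ge4/(Lb^2)$. The second inequality gives $\nu_z^2\le\zeta$ for $\nu=DF/|DF|$. Hence
$$F_t-\operatorname{tr}_VD^2F\le-\frac{(\beta'-2)(1+\zeta)}{b}+\frac2{Lb^2}<0.$$
So $F$ is a barrier. Since $b_0<w_2^2$, the initial graph misses $\{F\ge0\}$ for small $\varepsilon$. As $F(0,t)=1$, the flow does not reach $o_2$.

**Conclusion.** The mod 2 intersection number of the surface with the upward vertical ray from $o_2$ is initially $1$. By Step 3 it stays $1$. So the final surface has a point above height $r_1$.

Fix $x_1\ne x_0$. By Step 1, the same argument applies to the downward ray from $(x_1,r_1)$. So the final surface also has a point below height $r_1$.

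The surface is connected, so this contradicts Step 2. Taking $\varepsilon^2T<\delta$ proves Theorem A. ∎

**Remark.** The gaps in the earlier arguments can be located. Lemma 4.4 of [HW] bounds a term in the evolution of $\Theta$ by $C(\Theta^3+\Theta^2|A|)$. That estimate comes from the Lorentzian setting, where $\Theta\ge1$, and it fails here as $\Theta\to0$. In [LL, §2], the identity $u_t=(c-H)\Theta$ is used as an equation at a fixed point of $S$. It holds along normal trajectories, whereas the equation at a fixed point is (3).

## 7. Large forcing in every almost Fuchsian manifold

We prove Theorem D. Let $u$ be the maximal solution of (3) with $u_0=R$. Since $S$ is minimal, the level surface at height $r\ge0$ has mean curvature
$$\frac{2(1-k_1^2)\tanh r}{1-k_1^2\tanh^2r}\le2\tanh r.$$
By comparison,
$$u\ge\min\{R,\operatorname{artanh}(c/2)\}>r_0.$$
By Section 2, long-time existence will therefore follow from
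$$\Theta\ge\tanh(u-r_0).\tag{17}$$

Work in $\mathbb H^3$. Let $\psi=r-u$, and let $W_t=\{\psi(\cdot,t)\le0\}$ be the region below the lifted graph $\tilde S_t$. For a unit spacelike vector $e$, call the half-space $\mathcal H=\{\langle e,\cdot\rangle\ge0\}$ *free* if it misses $\{r\le r_0\}$ and meets each sublevel set of $r$ in a compact set.

**Claim.** If $\mathcal H$ is free, then $\langle\nu,e\rangle>0$ on $\tilde S_t\cap\partial\mathcal H$.

*Proof.* Let $\sigma$ be the reflection in $\partial\mathcal H$. The function
$$Q(Z,t)=\frac{\psi(Z,t)-\psi(\sigma Z,t)}{\langle e,Z\rangle}$$
extends continuously to $\partial\mathcal H$, with value $2\langle\nabla\psi,e\rangle$. We show that $Q>0$ on the compact set $\tilde S_t\cap\mathcal H$.

At $t=0$, let $Z\in\tilde S_0\cap\mathcal H$, and let $Y\in\tilde S$ be its foot point. Then $Y\notin\mathcal H$. If $Z\notin\partial\mathcal H$, then $d(\sigma Z,Y)<d(Z,Y)=R$, so $Q>0$. If $Z\in\partial\mathcal H$, then $\nu$ points directly away from $Y$, and again $Q>0$.

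Suppose that $Q$ first vanishes at $(Z_0,t_0)$. For $t\le t_0$, the boundary of the compact set $\sigma(W_t\cap\mathcal H)$ lies in $W_t$. The complement of $W_t$ is connected and unbounded, so $\sigma(W_t\cap\mathcal H)\subset W_t$. Both $\tilde S_t$ and $\sigma\tilde S_t$ solve (2), with the outward normals of $W_t$ and $\sigma W_t$.

If $Z_0\notin\partial\mathcal H$, these two flows touch at $\sigma Z_0$ with the same normal, and are locally disjoint at earlier times. This contradicts the strong maximum principle.

If $Z_0\in\partial\mathcal H$, then $\langle\nu,e\rangle=0$ there. Locally both flows are graphs over their common totally geodesic tangent plane, which is $\sigma$-invariant. The difference of the graph functions solves a linear parabolic equation and vanishes on $\partial\mathcal H$. It has a strict sign on one side for $t<t_0$, and its gradient vanishes at $(Z_0,t_0)$. This contradicts the parabolic Hopf lemma. ∎

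The set $\{r\le r_0\}$ is convex, because $\operatorname{Hess}r\ge0$ where $r\ge r_0$. Let $X\in\tilde S_t$ have height $r$. The tangent plane to $\{r=r_0\}$ directly below $X$ bounds a half-space $\mathcal H_0$ containing $\{r\le r_0\}$.

By the formula for the angle of parallelism, $\mathcal H_0$ is seen from $X$ inside the cone about $-\partial_r$ of half-angle $\pi/2-\theta$, where $\sin\theta=\tanh(r-r_0)$.

Let $e\in T_X\mathbb H^3$ be a unit vector making an angle less than $\theta$ with $\partial_r$. Its half-space is disjoint from $\mathcal H_0$, including at infinity, and so it is free. The Claim gives $\langle\nu,e\rangle>0$ for all such $e$. Hence $\Theta\ge\sin\theta$, which is (17).

Finally, if $R\ge r_0+\operatorname{artanh}(c/2)$, then $H\ge c$ initially. The function $u_t$ solves the linearisation of (3), so $u_t\le0$ for all time. By monotonicity and the uniform estimates, $u$ converges smoothly to a stationary solution. This proves Theorem D. ∎
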